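\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ux}{\underline{x}}

\begin{document}
\title[Intersection of limit closures]{A short proof of the intersection formula\\ for limit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuong and Quy showed that, for a finitely generated module over a Noetherian local ring, the limit closures of the powers of a system of parameters intersect in the unmixed component. We prove this theorem, in full generality, by a direct induction on the dimension. The inductive step consists of one descending chain, one \v{C}ech cocycle and the Artin--Rees lemma. It needs no multiplicities, length estimates, completion, duality or attached primes. Grothendieck's non-vanishing theorem is obtained as a consequence.
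\end{abstract}

\maketitle

\section{Introduction}

A system of parameters behaves in some respects like a regular sequence, and the limit closure records one way in which the two differ. Let $(R,\fm)$ be a Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d$. A sequence $\ux=x_1,\ldots,x_r$ in $R$ has the \emph{limit closure}
$$(\ux)_M^{\lim}=\bigcup_{t>0}\big((x_1^{t+1},\ldots,x_r^{t+1})M:_M(x_1\cdots x_r)^t\big).$$
The monomial theorem of Hochster \cite{Ho} and Andr\'e \cite{An} says that $1\notin(\ux)_R^{\lim}$ when $\ux$ is a system of parameters of $R$. Cuong and Quy \cite{CQ} raised a complementary question.

\begin{problem}\label{problem}
Which elements of $M$ belong to $(\ux)_M^{\lim}$ for every system of parameters $\ux$ of $M$?
\end{problem}

Their answer is the \emph{unmixed component} $U_M(0)$, the largest submodule of $M$ of dimension less than $d$. They proved the following sharper statement, on which their characterizations of systems of parameters and of unmixed local rings are built.

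\begin{theorem}[{\cite[Theorem 1.1]{CQ}}]\label{main}
For every finitely generated module $M$ of dimension $d$ over a Noetherian local ring, and every system of parameters $x_1,\ldots,x_d$ of $M$,
$$\bigcap_{n>0}(x_1^n,\ldots,x_d^n)_M^{\lim}=U_M(0).$$
\end{theorem}

The difficulty is to show that the intersection has dimension less than $d$. The proof in \cite{CQ} first shows that limit closures pass to certain quotients of $M$. It then compares colengths with multiplicities, using two polynomial bounds due to Cuong, Cuong--Minh and Morales--Quy (see \cite[Theorem 3.1]{CQ} and \cite{MQ}). The deeper of these is
$$e(x_1^n,\ldots,x_d^n;M)-\ell\big(M/(x_1^n,\ldots,x_d^n)_M^{\lim}\big)=O(n^{d-2}).$$

The theorem can also be deduced from other substantial results. One can complete, use Cohen's structure theorem to view $M$ as a finite module over a $d$-dimensional Gorenstein ring, and detect elements outside $U_M(0)$ by linear forms (compare \cite{He}). Alternatively, one can appeal to the known attached primes and annihilators of local cohomology \cite{MS,BAG,ASN}. Indeed, for $M=R$ the theorem is the formula $\Ann H^d_\fm(R)=U_R(0)$.

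The proof given here needs none of this and stays over the given ring. Write $L$ for the intersection. We show that, for a fixed $c$ and \emph{all} $k$, the submodule $x_1^cL$ maps into the corresponding intersection for $M/x_1^kM$. The exponent $c$ is simply a place where the chain $x_1^jH^{d-1}_\fm(M)$ stops. Induction on $d$ and the Artin--Rees lemma then give $\dim L<d$. The only theorems on local cohomology that enter are the vanishing above the dimension and the Artinian property. Both are used in \cite{CQ} as well.

Several ingredients have precedents. Cutting by a parameter and exploiting the Artinian property of $H^{d-1}_\fm(M)$ goes back to the proof of Grothendieck's non-vanishing theorem by Macdonald and Sharp \cite{MS}, which uses secondary representations. Puthenpurakal \cite{Pu} gave a version using Matlis duality. Sharp and Hamieh \cite{SH} used the stabilization of descending chains in local cohomology to compute lengths of generalized fractions. Reduction modulo all powers of an ideal, followed by Krull's intersection theorem, occurs in \cite[Lemma 3.6]{ASN}. The contribution of this note is Lemma \ref{key}, which lets the statement of Theorem \ref{main} serve as its own induction hypothesis.

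Section 2 expresses the limit closure through the \v{C}ech complex and lists the textbook facts we need. Section 3 contains the proof of Theorem \ref{main} and two consequences. No result of \cite{CQ} is assumed.

In what follows $(R,\fm)$ is a Noetherian local ring and $M$ is a nonzero finitely generated $R$-module. We write $\ux^{[n]}$ for $x_1^n,\ldots,x_r^n$. The zero module has dimension $-1$. An empty product is $1$, so the empty sequence has limit closure $0$.

\section{Basic properties}

\begin{definition}
For a sequence $\ux=x_1,\ldots,x_r$ in $R$, put
$$L(\ux;M)=\bigcap_{n>0}(\ux^{[n]})_M^{\lim}.$$
\end{definition}

The local cohomology modules $H^i_{(\ux)}(M)$ are the cohomology modules of the \v{C}ech complex \cite[Section 5.1]{BS}
$$C(\ux;M):\quad 0\to M\to\bigoplus_iM_{x_i}\to\bigoplus_{i<j}M_{x_ix_j}\to\cdots\to M_{x_1\cdots x_r}\to0.$$
Its differential $\partial$ is made of localization maps with the usual signs. In particular, inverting $x_1$ carries the sign $+$. We denote the class of a cocycle $z$ by $[z]$. The following description is well known (cf. \cite[Remark 2.2]{CQ}).

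\begin{lemma}\label{fractions}
Let $u\in M$ and $p=x_1\cdots x_r$. Then $u\in(\ux^{[n]})_M^{\lim}$ if and only if $[u/p^n]=0$ in $H^r_{(\ux)}(M)$. Hence $u\in L(\ux;M)$ if and only if
$$[u/(x_1^{n_1}\cdots x_r^{n_r})]=0\quad\text{for all }n_1,\ldots,n_r\ge1.$$
\end{lemma}

\begin{proof}
The coboundaries in $M_p$ are the fractions $w/p^s$ with $s\ge 1$ and $w\in(\ux^{[s]})M$. Since $p\,(\ux^{[s]})M\subseteq(\ux^{[s+1]})M$, clearing denominators shows that $u/p^n$ is a coboundary exactly when $p^tu\in(\ux^{[n+t]})M$ for some, equivalently all, large $t$. For $t$ divisible by $n$ this is the condition defining $(\ux^{[n]})_M^{\lim}$. For the last assertion, note that $u/(x_1^{n_1}\cdots x_r^{n_r})$ is a multiple of $u/p^n$ when $n$ is large.
\end{proof}

\begin{remark}\label{facts}
We use the following standard facts. Here $N$ is a finitely generated $R$-module and $x\in\fm$.
\begin{enumerate}[(i)]
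\item $H^i_I(N)=0$ for every ideal $I$ and every $i>\dim N$ \cite[6.1.2]{BS}.
\item If $\ux$ is a system of parameters of $M$, then $H^i_{(\ux)}(M)=H^i_\fm(M)$, and this module is Artinian for every $i$ \cite[4.2.1 and 7.1.3]{BS}. (The proof of the Artinian property there is a short induction on $i$, with no completion or duality.)
\item If $N\subseteq M$, then $N\cap x^kM\subseteq xN$ for all large $k$, by the Artin--Rees lemma \cite[Theorem 8.5]{Mat}.
\item $\dim N\le\dim N/xN+1$ \cite[Theorem 13.4]{Mat}.
\end{enumerate}
\end{remark}

\begin{remark}
In \cite{CQ}, $U_M(0)$ is introduced as the intersection of the primary components of $0\subseteq M$ belonging to the primes $\fp\in\Ass M$ with $\dim R/\fp=\dim M$. These primes are minimal in $\Supp M$, so that intersection is the kernel of $M\to\prod_\fp M_\fp$. A submodule lies in this kernel exactly when its dimension is less than $\dim M$. Thus the two definitions agree.
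\end{remark}

\section{Intersection of limit closures}

In this section $\ux=x_1,\ldots,x_d$ is a system of parameters of $M$. When $d\ge1$ we write
$$x=x_1,\qquad \ux'=x_2,\ldots,x_d,\qquad y=x_2\cdots x_d.$$
For every $k\ge1$, the module $M/x^kM$ has dimension $d-1$, and $\ux'$ is a system of parameters of it.

\begin{lemma}\label{key}
Let $d\ge1$. There is an integer $c\ge1$ such that, for every $k\ge1$, the projection $M\to M/x^kM$ sends $x^cL(\ux;M)$ into $L(\ux';M/x^kM)$.
\end{lemma}

\begin{proof}
The module $A=H^{d-1}_{(\ux)}(M)$ is Artinian, so there is $c\ge 1$ with $x^cA\subseteq x^kA$ for all $k$.

Fix $k$ and put $\overline M=M/x^kM$. Inverting $x$ kills $\overline M$, so $C(\ux;\overline M)=C(\ux';\overline M)$. Reduction modulo $x^k$ therefore induces a map
$$\pi:A\longrightarrow H^{d-1}_{(\ux')}(\overline M).$$
Its target is killed by $x^k$, whence $x^c\pi(A)\subseteq x^k\pi(A)=0$.

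Let $u\in L(\ux;M)$ and $n\ge1$. By Lemma \ref{fractions}, $u/(x^ky^n)=\partial\omega$ for some $\omega\in C^{d-1}(\ux;M)$. View $u/y^n$ as an element of the summand $M_y$ of $C^{d-1}(\ux;M)$. Its coboundary is the same fraction in $M_{xy}$, which equals $x^k\partial\omega$. Thus
$$z=u/y^n-x^k\omega$$
is a cocycle, and its reduction modulo $x^k$ is $\overline u/y^n$. It follows that
$$[x^c\overline u/y^n]=x^c\pi[z]=0.$$
This holds for every $n$, so $x^c\overline u\in L(\ux';\overline M)$ by Lemma \ref{fractions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=L(\ux;M)$ and $U=U_M(0)$. By Remark \ref{facts} (i) we have $H^d_{(\ux)}(U)=0$, so Lemma \ref{fractions} gives $U=L(\ux;U)\subseteq L$. It remains to prove that $\dim L<d$, which we do by induction on $d$. If $d=0$, then $L=0$.

Let $d\ge1$, take $c$ from Lemma \ref{key}, and put $N=x^cL$. By the Artin--Rees lemma, choose $k\ge1$ with $N\cap x^kM\subseteq xN$. Lemma \ref{key} gives the injection in
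$$N/xN\ \twoheadleftarrow\ N/(N\cap x^kM)\ \hookrightarrow\ L(\ux';M/x^kM).$$
The module on the right has dimension less than $d-1$ by induction. Hence
$$\dim N\le\dim N/xN+1<d.$$
The quotient $L/N$ is killed by $x^c$ and by $\Ann M$, so $\dim L/N\le\dim M/xM<d$ as well. Therefore $\dim L<d$.
\end{proof}

We finish with two known consequences (cf. \cite[Section 3]{CQ}). The first is the answer to Problem \ref{problem}.

\begin{corollary}
An element of $M$ lies in the limit closure of every system of parameters of $M$ if and only if it lies in $U_M(0)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that $U_M(0)$ is contained in each of these limit closures. Conversely, every $\ux^{[n]}$ is a system of parameters, so an element lying in all of them belongs to $L(\ux;M)=U_M(0)$.
\end{proof}

The second comprises the annihilator formula of \cite{BAG,ASN} and Grothendieck's non-vanishing theorem. Neither was used above.

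\begin{corollary}
We have $\Ann H^d_\fm(M)=\Ann\big(M/U_M(0)\big)$, and $H^d_\fm(M)\ne0$.
\end{corollary}

\begin{proof}
The elements of $H^d_\fm(M)$ are the classes $[u/(x_1\cdots x_d)^n]$. By Lemma \ref{fractions}, an element $a\in R$ kills all of them exactly when $aM\subseteq L(\ux;M)=U_M(0)$. This fails for $a=1$, since $\dim U_M(0)<d$.
\end{proof}

\end{document}
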